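# Yang-Mills Black Hole Hair in anti-de Sitter Space: Stability Beyond Spherical Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $\mathfrak{su}(N)$ Einstein-Yang-Mills (EYM) theory with a negative cosmological constant, some hairy black holes are known to be stable under spherically symmetric perturbations. We prove stability under all linear perturbations, for every $N$ and all horizon values of the gauge field, once the horizon radius exceeds an explicit bound. For every compact gauge group we also prove the stability of an infinite-dimensional family of black holes which need have no spatial symmetry. Finally, for each $N\ge3$ we find nodeless black holes which are stable in spherical symmetry but unstable in general.

## 1 Introduction

We first recall what is known about stable gauge field hair in anti-de Sitter space (adS), and then state our results.

### 1.1 Stable hair in adS

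The "no-hair" conjecture suggests that a stable black hole is described by few parameters. In adS, $\mathfrak{su}(2)$ EYM theory has hairy black holes which are stable in spherical symmetry [2, 3]. Sarbach and Winstanley extended this to non-spherical perturbations for sufficiently large $|\Lambda|$ [4, 5].

The review [1] describes $\mathfrak{su}(N)$ black holes with $N-1$ gauge field parameters which are stable in spherical symmetry (see also [6]). Baxter and Winstanley gave the proofs in [7, 8]. These require a large, unspecified $|\Lambda|$, closeness to an embedded $\mathfrak{su}(2)$ solution, and $N-1$ inequalities on the gauge field. Later work on topological [9] and dyonic [10] black holes also assumes symmetric perturbations. General perturbations for $N>2$ are left open in [1, 8].

Less symmetric black holes have been found numerically [11, 12]. Chruściel, Delay and Klinger proved that infinite-dimensional families exist [13, 14]. We know of no stability theorem for these families.

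### 1.2 Main results

Write $\Lambda=-3/L^2$. Below, *stable* means stable under all linear perturbations of the metric and gauge field, with reflecting boundary conditions. The precise definition is in section 2.3.

**Theorem 1.** *Let $N\ge2$ and $\Lambda<0$. Choose any real horizon values $\omega_1(r_h),\dots,\omega_{N-1}(r_h)$ for the gauge field functions, and put $\Omega=\max_j|\omega_j(r_h)|$. If*
$$
r_h^2\ \ge\ (N+3\Omega^2)\,\max\{2L^2,\ 7\sqrt N\,L\},\tag{1}
$$
*then the spherically symmetric $\mathfrak{su}(N)$ black hole with these data exists and is stable.*

Condition (1) holds for fixed $r_h$ and large $|\Lambda|$, which is the regime of [1]. It also holds for any fixed $\Lambda<0$ and large $r_h$. At $\Omega=0$ both powers of $N$ are optimal (section 6).

**Theorem 2.** *Fix any compact gauge group, any $\Lambda<0$, and a Schwarzschild-adS black hole with $r_h>L/\sqrt3$. Every smooth connection one-form $A_\infty$ on $S^2$ which is small enough in $C^3$ is the boundary value of a nearby static magnetic black hole, and this black hole is stable.*

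The existence statement is essentially that of [13, 14]. The new assertion is stability. A single gauge group, even $\mathfrak{su}(2)$, therefore carries stable hair with infinitely many parameters.

**Theorem 3.** *For every $N\ge3$ there are non-Abelian, nodeless, spherically symmetric $\mathfrak{su}(N)$ black holes in adS which are stable under spherically symmetric perturbations but have exponentially growing non-spherical perturbations.*

### 1.3 Scope of this article

Section 2 sets out the equations and section 3 gives a stability criterion which uses no harmonic decomposition. Sections 4, 5 and 6 prove the three theorems.

We use the canonical energy of Hollands and Wald [16]. The treatment of its kinetic part by maximal slicing follows Prabhu and Wald [17]. For the potential part we use the Euclidean action, whose link with dynamical stability goes back to [18, 19]. We split off the conformal factor as in [20] and apply Koiso's Bochner formula [21].

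## 2 Einstein-Yang-Mills theory

This section collects the background and perturbation equations.

### 2.1 Field equations and boundary conditions

The Lie algebra carries an invariant inner product, and $|F|^2=\frac12\langle F_{ab},F^{ab}\rangle$. The Lagrangian $R-2\Lambda-2|F|^2$ gives
$$
\mathrm{Ric}=\Lambda g+2T,\qquad T_{ab}=\langle F_{ac},F_b{}^c\rangle-\tfrac12|F|^2g_{ab},\qquad D^*F=0. \tag{2}
$$

A *static magnetic black hole* is a solution with metric $-\alpha^2dt^2+h$ on $\mathbb R\times\Sigma$ and a time-independent connection $A$ with $A_t=0$, subject to two conditions.

- The Riemannian metric $g=\alpha^2d\tau^2+h$ and the connection extend smoothly to $M=\mathbb R^2\times S^2$. Here $\kappa\tau$ is the polar angle in $\mathbb R^2$ and $\kappa>0$ is the surface gravity.
- As $r\to\infty$, $g$ approaches the Riemannian adS metric with all derivatives, and $F$ is bounded with all derivatives.

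Let $\mathcal B=\{\alpha=0\}$ be the bifurcation surface and $x$ the distance from it, so that $\alpha=\kappa x+O(x^3)$. The slices $\kappa\tau=0,\pi$ join to form a smooth double $\tilde\Sigma$, on which $\alpha$ extends as an odd function. On $\mathcal B$, both the second fundamental form and $F(\partial_x,\cdot)$ vanish.

A field on $M$ is *static* if it is invariant under translations and reflection of $\tau$. Integrals over $M$ use the measure $\alpha\,dV$, and integrals over $\Sigma$ use the volume element $dV$ of $h$. On $M$ the eigenvalues of $2T$ lie in $[-|F|^2,|F|^2]$. The $\tau\tau$ component of (2) is
$$
\mathcal D\alpha=0,\qquad \mathcal D:=\Delta_h-|\Lambda|-|F|^2. \tag{3}
$$

### 2.2 The $\mathfrak{su}(N)$ ansatz

Take $\langle U,V\rangle=-2\,\mathrm{Tr}\,UV$. The ansatz of [1] is
$$
ds^2=-\mu S^2dt^2+\frac{dr^2}{\mu}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad \mu=1-\frac{2m}{r}+\frac{r^2}{L^2},
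$$
$$
A=\tfrac12(C-C^H)\,d\theta-\tfrac i2\big[(C+C^H)\sin\theta+Z\cos\theta\big]d\phi .
$$
Here $Z=\mathrm{diag}(N-1,N-3,\dots,1-N)$, and the only non-zero entries of $C$ are $C_{j,j+1}=\omega_j(r)$. With $\omega_0=\omega_N=0$, define
$$
d_j=\omega_j^2-\omega_{j-1}^2-N-1+2j,\qquad W_j=\tfrac12(d_{j+1}-d_j),\qquad p_\theta=\frac1{4r^4}\sum_{j=1}^Nd_j^2 .
$$
The orthonormal angular component of the curvature is $F_{23}=-\frac{i}{2r^2}\mathrm{diag}(d_j)$, and $|F|^2=2\mu r^{-2}\sum\omega_j'^2+2p_\theta$. The field equations are
$$
m'=\tfrac12r^2|F|^2,\qquad \frac{S'}S=\frac2r\sum\omega_j'^2,\qquad (\mu S\omega_j')'=-\frac{S}{r^2}W_j\omega_j. \tag{4}
$$

If $\mu(r_h)=0$ and $\mu'(r_h)>0$, there is a local solution, analytic in $r$ and in the horizon data [7]. In the variable $1/r$, the system (4) is regular at infinity.

The embedded $\mathfrak{su}(2)$ solutions have $\omega_j=\sqrt{j(N-j)}\,w(r)$ and $W_j=1-w^2$. The case $w=0$ is Reissner-Nordström-adS.

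### 2.3 Perturbation equations

A general perturbation consists of $\delta\alpha=\alpha\nu$, a shift $Y$, $\delta A_t=\Phi$, and the spatial fields $q=(\gamma,a)=(\delta h,\delta A)$. Spatial gauge transformations act on $q$ by adding
$$
\mathcal G(Y,\lambda)=(\mathcal L_Yh,\ i_YF+D\lambda).
$$
The perturbed extrinsic curvature $k$ and electric field $e$ are given by
$$
(2\alpha k,\ \alpha e)=\dot q-\mathcal G(Y,\Phi).
$$
Put $p=(k-h\,\mathrm{tr}\,k,\ 4e)$. At each time we regard $v=(\nu,q)$ as the static perturbation $(2\nu\alpha^2d\tau^2+\gamma,\ a)$ on $M$.

The quadratic part of the ADM Lagrangian is $\mathcal K(p)-Q(v)$. Here
$$
\mathcal K(p)=\int_\Sigma\alpha\big(|k|^2-(\mathrm{tr}\,k)^2+2|e|^2\big),
$$
and $Q$ is the quadratic part of $\int_\Sigma\alpha\,\mathcal C$, where $\mathcal C=-R_h+2\Lambda+2|F|^2$. Up to a divergence, this last integral is the Euclidean action $\int_M(-R+2\Lambda+2|F|^2)$. We use the same letters for the associated bilinear forms.

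The linearized field equations are
$$
\delta\mathcal C(q)=0,\qquad \mathcal G^*p=0,\qquad \int_\Sigma\langle\dot p,q'\rangle=-2Q(v,v'), \tag{5}
$$
for every $v'=(\nu',q')$ compactly supported in the interior of $\Sigma$.

A smooth solution of (5) in the exterior is *admissible* if the following two conditions hold.

**(A1)** There are $\varepsilon>0$, $\delta>3/2$, and a time-independent smooth static field $v_0$ of compact support on $M$, such that each of $u=v-v_0$, $Y/\alpha$, $\Phi/\alpha$ satisfies
$$
|\partial_t^i\nabla^ju|\le C\min(x,1)^{\varepsilon-j}\,r^{-\delta},\qquad i,j\le2,
$$
locally uniformly in $t$.

**(A2)** The variation $\delta H$ of the mean curvature of the surfaces $x=\text{const}$ tends uniformly to zero as $x\to0$.

Condition (A1) fixes the boundary metric and connection, and allows the usual normalizable fall-off. Condition (A2) is the gauge condition of [16] which locates the horizon. We allow every $\varepsilon>0$ in order to include growing modes $e^{\sigma t}$ which are regular on the future horizon. In a gauge where $\delta g(\partial_t,\cdot)$, $\delta A_t$ and the perturbed expansion vanish on that horizon, such modes are of order $x^{\mathrm{Re}\,\sigma/\kappa}$.

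We also need the effect of a change of slicing by a function $n$. The background equations say that $\delta\mathcal C^*\alpha=0$. Using this in the formal adjoint of $\delta\mathcal C$, one finds that $p_n:=-\delta\mathcal C^*n$ has
$$
k_n=\nabla^2n-\frac n\alpha\nabla^2\alpha,\qquad e_n=\alpha\, i_{\nabla(n/\alpha)}F .
$$
It follows that
$$
(2\alpha k_n,\alpha e_n)=\mathcal G(Y_n,0),\qquad Y_n=\alpha\nabla n-n\nabla\alpha,\qquad \mathrm{tr}\,k_n=\mathcal Dn. \tag{6}
$$

We measure perturbations by the gauge-invariant seminorms
$$
[p]^2=\inf_n\int_\Sigma\alpha\big(|k+k_n|^2+|e+e_n|^2\big),
$$
$$
[q]^2=\inf_{Y,\lambda}\int_\Sigma\alpha\big(|\tilde\gamma|^2+|\nabla\tilde\gamma|^2+|\tilde a|^2+|D\tilde a|^2\big),\qquad(\tilde\gamma,\tilde a)=q-\mathcal G(Y,\lambda).
$$

**Definition.** The black hole is *stable* if there is $c>0$ such that, for every admissible perturbation, the energy $\mathcal E=\mathcal K(p)+Q(v)$ is conserved and
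$$
\mathcal E\ge c\,\big([p(t)]^2+[q(t)]^2\big)\quad\text{for all }t. \tag{7}
$$

This definition excludes growing modes. The real and imaginary parts of an admissible mode with $\mathrm{Re}\,\sigma>0$ have energy tending to zero as $t\to-\infty$, so $[q]=0$. By Korn's inequality, $\mathcal G$ has closed range and finite-dimensional kernel on bounded domains. Exhausting $\Sigma$ by such domains gives $q=\mathcal G(\xi,\lambda)$. Then (5) gives $\sigma p=p_n$ with $n=\alpha\nu-\xi\cdot\nabla\alpha$. So the Cauchy data of the mode are pure gauge.

## 3 Stability analysis

We now reduce stability to two inequalities on $M$, one for the metric and one for the gauge field. For a symmetric tensor $\psi$ and a Lie algebra valued one-form $a$, put
$$
P(\psi)=\int_M|\nabla\psi|^2-2R_{acbd}\psi^{ab}\psi^{cd},\qquad \mathcal Y(a)=\int_M|Da|^2+\langle F^{ab},[a_a,a_b]\rangle .
$$

**Proposition 1.** *Let a static magnetic black hole have $\sup|F|^2<|\Lambda|$, and let $\mathcal B$ have Gauss curvature $K_{\mathcal B}\ge0$. Suppose there are $c>0$ and $0<\vartheta\le1$ such that the following hold for smooth static fields of compact support on $M$.*

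**(G)** *If $\psi$ is trace-free, then $P(\psi)\ge\int_M\big(c+(8/\vartheta-4)|F|^2\big)|\psi|^2$.*

**(Y)** *For each $a$ there is $\lambda$ such that $\tilde a=a-D\lambda$ satisfies $\mathcal Y(\tilde a)\ge\vartheta\|D\tilde a\|^2$ and $\|D\tilde a\|^2\ge c\|\tilde a\|^2$.*

*Then the black hole is stable. If it is spherically symmetric and (Y) is assumed only for spherically symmetric $a$, then it is stable under spherically symmetric perturbations.*

The proof occupies the rest of this section.

### 3.1 The Euclidean action and conservation of energy

Write a metric perturbation on $M$ as $\psi+fg$, with $\psi$ trace-free. The background is a critical point, so we may compute $Q$ along the path $(e^{sf}g\,e^{s\psi},\,A+sa)$. The Yang-Mills term is conformally invariant and $R=4\Lambda$. The standard expansion of the Einstein-Hilbert term then gives
$$
\begin{aligned}
Q={}&\tfrac14P(\psi)+2\mathcal Y(a)+\int_M\Big(|\psi\cdot F|^2-4\langle Da,\psi\cdot F\rangle-\tfrac12|\mathrm{div}\,\psi|^2\Big)\\
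&-\int_M\Big(\tfrac32|\nabla f|^2+2|\Lambda|f^2-\nabla f\cdot\mathrm{div}\,\psi-2fT^{ab}\psi_{ab}\Big),
\end{aligned}\tag{8}
$$
where $(\psi\cdot F)_{ab}=\psi_a{}^cF_{cb}+\psi_b{}^cF_{ac}$.

Formula (8) defines $Q$ as a bounded form on the space $\mathcal H$ of static $H^1$ perturbations. Smooth fields of compact support in $M\setminus\mathcal B$ are dense in $\mathcal H$, because $\mathcal B$ has codimension two. By gauge invariance, the kernel of $Q$ contains $(\mathcal L_\zeta g,\ i_\zeta F+D\lambda)$ for all static $\zeta,\lambda\in H^2$.

For an admissible perturbation, $v(t)$ is a $C^1$ curve in $\mathcal H$. Moreover $p$ and $\dot p$ are $O(x^{\varepsilon-1})$ at the horizon and $O(r^{-\delta})$ at infinity. Hence
$$
\frac{d\mathcal K}{dt}=\int_\Sigma\langle\dot p,\ \dot q-\mathcal G(Y,\Phi)\rangle=\int_\Sigma\langle\dot p,\dot q\rangle=-2Q(v,\dot v).
$$
The last two steps apply (5) to $(Y,\Phi)$ and $\dot v$, cut off near both ends of $\Sigma$. The cut-off errors are $O(x^{2\varepsilon})$ and $O(r^{3-2\delta})$ in the first of these steps, and the cut-offs of $\dot v$ converge in $\mathcal H$. So $\mathcal E$ is conserved.

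### 3.2 Kinetic energy

**Lemma.** *(i) The functions $\mathcal Dn$, with $n$ compactly supported in the interior of $\Sigma$, are dense in $L^2(\alpha\,dV)$.*

*(ii) If $f\in H^1(M)$ is static and $\int_\Sigma f\,\mathcal Dn=0$ for all even $n\in C_c^\infty(\tilde\Sigma)$, then $f=0$.*

*Proof.* (i) Let $f$ be orthogonal to these functions and put $u=\alpha f$. Then $\mathcal Du=0$ in the interior, and $\int_\Sigma u^2/\alpha<\infty$.

Cut off an odd test function on $\tilde\Sigma$ at distance $s$ from $\mathcal B$. This changes its pairing with $\mathcal Du$ by at most
$$
\frac Cs\int_{x<2s}|u|\le C\Big(\int_{x<2s}\frac{u^2}{x}\Big)^{1/2}\to0 .
$$
So the odd extension of $u$ is a weak solution on $\tilde\Sigma$. It is therefore smooth and vanishes on $\mathcal B$. Local elliptic estimates give $|u|\le C\alpha^{1/2}$ at infinity. By (3) and the maximum principle, $|u|\le\eta\alpha$ for every $\eta>0$. Hence $u=0$.

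(ii) The inequality
$$
\int_0^1f^2dx\le C\int_0^1(f^2+f_x^2)\,x\,dx \tag{9}
$$
shows that the even extension of $f$ is locally in $L^2$. It solves $\mathcal Df=0$ weakly on $\tilde\Sigma$, so it is smooth and tends to zero at infinity. The maximum principle gives $f=0$. ∎

Let $n$ be compactly supported in the interior. By (6) and (5),
$$
\mathcal K(p,p_n)=\tfrac12\int_\Sigma\langle p,\mathcal G(Y_n,0)\rangle=0 .
$$
Since $\delta\mathcal C\circ\mathcal G=0$, we have $\mathcal G^*p_n=0$, and so $\mathcal K(p_n)=0$ as well. Therefore
$$
\mathcal K(p)=\mathcal K(p+p_n)=\int_\Sigma\alpha\big(|k+k_n|^2+2|e+e_n|^2-(\mathrm{tr}\,k+\mathcal Dn)^2\big).
$$
By part (i) of the lemma, the last term can be made arbitrarily small. Thus $\mathcal K(p)\ge[p]^2$.

### 3.3 Potential energy

The conformal modes $fg$ make $Q$ indefinite. We remove them by varying the lapse, including its value on $\mathcal B$.

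**Step 1: transverse trace-free fields.** In four dimensions, the eigenvalues of a trace-free $\psi$ satisfy $(\psi_a+\psi_b)^2\le|\psi|^2$ for $a\ne b$. Hence $|\psi\cdot F|\le|\psi||F|$.

Consider the form $Q(\psi,a)+\frac12\|\mathrm{div}\,\psi\|^2$, with $f=0$. It is unchanged if we replace $a$ by the field $\tilde a$ of (Y). For $0<\vartheta'<\vartheta$, the Cauchy-Schwarz inequality bounds it below by
$$
\tfrac14P(\psi)-\Big(\frac2{\vartheta'}-1\Big)\int_M|F|^2|\psi|^2+2(\vartheta-\vartheta')\|D\tilde a\|^2 .
$$
Take $\vartheta'$ close to $\vartheta$. By (G) and (Y), this controls $\|\psi\|^2+\|\tilde a\|^2+\|D\tilde a\|^2$. The form then also controls $\|\nabla\psi\|^2$, since the curvature is bounded. The estimate extends to $\mathcal H$ by density. In particular, if $\mathrm{div}\,\psi=0$, then
$$
Q(\psi,a)\ge c\Big(\|\psi\|_{H^1}^2+\inf_\lambda\big(\|a-D\lambda\|^2+\|D(a-D\lambda)\|^2\big)\Big). \tag{10}
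$$

**Step 2: variations of the lapse.** Let $n\in C_c^\infty(\tilde\Sigma)$ be even, and put $\xi=\kappa^{-2}Y_n$. Define $v_n$ by
$$
\delta\alpha=n+\xi\cdot\nabla\alpha,\qquad q=\mathcal G(\xi,0).
$$
Away from $\mathcal B$, this is the lapse variation $n$ plus a diffeomorphism.

Near $\mathcal B$ we have $|\nabla\alpha|^2=\kappa^2+O(x^2)$ and $\nabla n\cdot\nabla\alpha=O(x)$. Together with (6), these show that the components of $v_n$ are smooth on $\Sigma$ and are $O(x)$. So $v_n\in\mathcal H$, and
$$
2Q(v_n,v')=\int_\Sigma\langle\delta\mathcal C^*n,\ q'\rangle\qquad\text{for all }v'\in\mathcal H. \tag{11}
$$
Indeed, (11) holds for $v'$ supported away from $\mathcal B$, by gauge invariance. Both sides are continuous on $\mathcal H$, by (9).

Suppose that $q'$ is bounded and smooth in the interior. Integrating (11) by parts over $x\ge s$ produces the boundary term
$$
\oint_{x=s}\big(2n\,\delta H+n\,\mathrm{II}\cdot\gamma'-\partial_xn\ \mathrm{tr}_\parallel\gamma'\big).
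$$
Here $\mathrm{II}$ is the second fundamental form and $\mathrm{tr}_\parallel$ is the tangential trace. There is also a term proportional to $n\langle F(\partial_x,\cdot),a'\rangle$. Only the term containing $\delta H$ survives as $s\to0$. We draw two conclusions.

First, (5) and (A2) give $Q(v_n,v)=0$ for every admissible $v$.

Second, for $v'=v_n$ we have $\delta\mathcal C=0$, and $\xi$ displaces $\mathcal B$ normally by $-n/\kappa$. The variation formula for the mean curvature gives $\delta H=\kappa^{-1}(\Delta_{\mathcal B}+\mathrm{Ric}_h(\partial_x,\partial_x))n$. The Gauss equation then yields
$$
Q(v_n)=-\frac1\kappa\oint_{\mathcal B}\Big(|\nabla n|^2+\big(K_{\mathcal B}+|\Lambda|-|F|^2\big)n^2\Big)\le0 .
$$
Consequently
$$
Q(v)\ge Q(v+v_n)\quad\text{for every even }n. \tag{12}
$$

**Step 3: removing the conformal mode.** By (8), $-Q$ is equivalent to the $H^1$ inner product on the conformal modes. Let $\Pi$ be the $Q$-orthogonal projection of $\mathcal H$ onto them. Equations (11) and (6) give
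$$
Q(v_n,fg)=\int_\Sigma f\,\mathcal Dn .
$$
By part (ii) of the lemma, the fields $\Pi v_n$ are dense in the conformal modes. We may therefore choose $n$ so that $z=v+v_n$ has $\|\Pi z\|_{H^1}$ as small as we wish.

For a vector field $\zeta$, the trace-free part of $\mathcal L_\zeta g$ has squared norm
$$
\int_M2|\nabla\zeta|^2+(\mathrm{div}\,\zeta)^2-2\mathrm{Ric}(\zeta,\zeta).
$$
This is coercive on $H^1$, because $\mathrm{Ric}\le(\Lambda+\sup|F|^2)g$. The Lax-Milgram lemma and elliptic regularity give a static $\zeta\in H^2$ such that
$$
z=(\psi+fg,\ a_1)+(\mathcal L_\zeta g,\ i_\zeta F),\qquad \mathrm{tr}\,\psi=0,\quad\mathrm{div}\,\psi=0 .
$$
The field $z-\Pi z$ maximizes $Q$ among all fields differing from $z$ by a conformal mode. Hence
$$
Q(z)=Q(\Pi z)+Q(z-\Pi z)\ge Q(\Pi z)+Q(\psi,a_1). \tag{13}
$$
Also $fg=\Pi z-\Pi(\psi,a_1)$, so (8) gives $\|f\|_{H^1}\le C(\|\Pi z\|_{H^1}+\|\psi\|)$.

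The spatial part of $(\psi+fg,a_1)$ differs from $q$ by a gauge transformation. Combining (10), (12) and (13), we obtain
$$
[q]^2\le C\big(Q(v)+\|\Pi z\|_{H^1}^2\big).
$$
Letting $\Pi z\to0$ proves (7).

On a spherically symmetric background, every construction above commutes with rotations, and $n$ can be averaged over them. This gives the last assertion of Proposition 1. ∎

## 4 Spherically symmetric $\mathfrak{su}(N)$ black holes

We prove Theorem 1 by bounding the solution and then checking (G) and (Y) with $\vartheta=\frac12$. Put
$$
X=r_h^2/L^2,\qquad y=r/r_h,\qquad\Gamma=N+3\Omega^2 .
$$
Condition (1) says that $X\ge2\Gamma$ and $r_h^4\ge49N\Gamma^2L^2$. In particular $X\ge4$.

### 4.1 Existence and bounds

We claim that the solution exists for all $r\ge r_h$ and satisfies
$$
\omega_j^2\le3\Omega^2,\qquad L^2|F|^2\le\frac1{30y^4}. \tag{14}
$$

The first bound implies $\max d_j-\min d_j\le2\Gamma$. Since $\sum d_j=0$, it follows that
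$$
|W_j|\le\Gamma,\qquad\|\mathrm{ad}\,F_{23}\|\le\Gamma/r^2,\qquad\sum d_j^2\le N\Gamma^2. \tag{15}
$$
At the horizon, therefore, $L^2|F|^2\le1/98$ and $r_h\mu'=1+3X-r_h^2|F|^2>0$. So a local solution exists.

Consider an interval starting at $r_h$ on which (14) holds. Integrating the equation for $m$ gives
$$
\mu\ge\frac Xy\Big(y^3-1-\frac{1-1/y}{30}\Big)\ge\frac{89}{90}\,\frac{X(y^3-1)}{y}.
$$
Since $S$ increases, integrating the Yang-Mills equation gives
$$
\mu|\omega_j'|\le\sqrt3\,\Omega\,\Gamma\,\frac{y-1}{r_hy},\qquad\text{and so}\qquad\Big|\frac{d\omega_j}{dy}\Big|\le\frac{45}{89}\,\frac{\sqrt3\,\Omega}{y^2+y+1}.
$$
Now $\int_1^\infty(y^2+y+1)^{-1}dy=\pi/(3\sqrt3)$. Hence $|\omega_j|\le(1+15\pi/89)\,\Omega\le1.53\,\Omega$.

The same estimates, with $3\Omega^2\le X/2$, give
$$
r^4|F|^2=\frac{2r^2}\mu\sum(\mu\omega_j')^2+\frac12\sum d_j^2\le\Big(\frac{90}{89}+\frac12\Big)N\Gamma^2 .
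$$
Thus $L^2|F|^2\le1/(32y^4)$.

Both bounds in (14) have been improved. (If $\Omega=0$, the $\omega_j$ vanish identically.) Moreover $\mu>0$, and $m$, $S$ and $r^2\omega_j'$ remain bounded. The solution therefore extends to $1/r=0$, and we normalize $S(\infty)=1$. The first two hypotheses of Proposition 1 clearly hold.

### 4.2 Gravitational sector

Put $\Psi=m/r^3-p_\theta$. We have $m\ge r_h^3/(2L^2)$ and $p_\theta\le\frac12|F|^2$, so (14) gives $\Psi\ge0$. From (4),
$$
\frac{(\mu S)'}{rS}=\frac2{L^2}+2\Psi,\qquad\frac\mu{r^2}=\frac1{L^2}+\frac1{r^2}-2\Psi-2p_\theta. \tag{16}
$$

The Weyl tensor of $g$ has sectional components $2\Psi$ in the $\tau r$ and $\theta\phi$ planes, and $-\Psi$ in the other four coordinate planes. On trace-free symmetric tensors, the form $\mathcal W(\psi)=\mathrm{Weyl}_{acbd}\psi^{ab}\psi^{cd}$ therefore has eigenvalues $4\Psi$, $\Psi$ and $-2\Psi$. By (2),
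$$
R_{acbd}\psi^{ab}\psi^{cd}=L^{-2}|\psi|^2+\mathcal W(\psi)-2T\cdot\psi^2 .
$$

We use two lower bounds for $\|\nabla\psi\|^2$. The first is Koiso's. Expanding $\|\nabla_a\psi_{bc}-\nabla_b\psi_{ac}\|^2\ge0$ and commuting derivatives gives
$$
\|\nabla\psi\|^2\ge\int_M\big(R_{acbd}\psi^{ab}\psi^{cd}-\mathrm{Ric}\cdot\psi^2\big)=\int_M\Big(\frac4{L^2}|\psi|^2+\mathcal W(\psi)-4T\cdot\psi^2\Big).
$$

The second is Hardy's inequality $\|\nabla\psi\|^2\ge-\int_M(\Delta_gu/u)|\psi|^2$, which holds for any positive function $u$. Taking $u=r^{-3}$ and using (16),
$$
\|\nabla\psi\|^2\ge\int_M\Big(18\Psi+12p_\theta-\frac6{r^2}\Big)|\psi|^2 .
$$

Combine these with weights $5/7$ and $2/7$. The Weyl contribution to $P$ is $-\frac97\mathcal W\ge-\frac{36}7\Psi|\psi|^2$, which is cancelled by the Hardy term. We are left with
$$
P(\psi)\ge\int_M\Big(\frac6{7L^2}-\frac{12}{7r^2}-\frac47|F|^2\Big)|\psi|^2. \tag{17}
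$$
For $X\ge4$ and $L^2|F|^2\le1/30$, the bracket is at least $12|F|^2+1/(105L^2)$. This is (G).

### 4.3 Gauge field sector

Given $a$, let $\lambda=-\int_r^\infty a_r\,dr$. This function is smooth on $M$, since $a_x$ is odd in $x$. Then $\tilde a=a-D\lambda$ has only angular components, and it vanishes for large $r$. Writing $|\cdot|_0$ for the norm on the unit sphere, we have
$$
\|D\tilde a\|^2\ge\int\!\!\oint\mu S\,|\partial_r\tilde a|_0^2\,dr,\qquad\|\tilde a\|^2=\int\!\!\oint S\,|\tilde a|_0^2\,dr .
$$

Apply Hardy's inequality in $r$, with the positive function $r^{-1/2}$. There is no boundary term, since $\mu(r_h)=0$. By (16),
$$
\|D\tilde a\|^2\ge\int_M\frac U{r^2}|\tilde a|^2,\qquad U=\frac{r^2}{4L^2}+\frac{5m}{2r}-r^2p_\theta-\frac34\ \ge\ X\Big(\frac{y^2}4+\frac6{5y}-\frac3{16}\Big).
$$
This gives $U\ge Xy^2/16$, and hence $\|D\tilde a\|^2\ge\|\tilde a\|^2/(16L^2)$. It also gives $U\ge X$, because $y^2/4\ge y-1$ and $2\sqrt{6/5}>35/16$.

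Only $F_{23}$ enters the commutator term of $\mathcal Y(\tilde a)$. By (15),
$$
2\langle F_{23},[\tilde a_2,\tilde a_3]\rangle\ge-\frac\Gamma{r^2}|\tilde a|^2\ge-\frac U{2r^2}|\tilde a|^2 .
$$
So $\mathcal Y(\tilde a)\ge\frac12\|D\tilde a\|^2$. This is (Y), and Theorem 1 follows. ∎

## 5 Non-spherically symmetric black holes

We now drop the symmetry of the background and allow any compact gauge group. Let $g_0$ be the Riemannian Schwarzschild-adS metric with horizon radius $r_h$. We quote two results.

- **Chruściel, Delay and Klinger [14].** If $r_h\ne L/\sqrt3$, the shifted Lichnerowicz operator $\Delta_{\rm Lich}-2\Lambda$ of $g_0$ has no $L^2$ kernel.
- **Lee [15], Theorem C and Propositions D and F.** This operator has essential spectrum $[9/(4L^2),\infty)$. As a map $C^{2,1/2}_\delta\to C^{0,1/2}_\delta$ it is Fredholm of index zero for $0<\delta<3$, and its kernel is the $L^2$ kernel. The same Fredholm statement holds for the Hodge Laplacian on one-forms when $1<\delta<2$.

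Here $C^{k,1/2}_\delta$ is the Hölder space of fields decaying like $r^{-\delta}$. The quadratic form of $\Delta_{\rm Lich}-2\Lambda$ is $P$.

### 5.1 Stability near Schwarzschild-adS

**Proposition 2.** *Let $r_h>L/\sqrt3$. There is $\eta>0$ such that every static magnetic black hole with $\|g-g_0\|_{C^2}+\sup|F|<\eta$ is stable.*

*Proof.* For $g_0$, the form $P$ splits into trace and trace-free parts. The trace part is coercive because $\Lambda<0$. By (17) with $F=0$, the trace-free part is coercive when $r_h>\sqrt2L$.

In the coordinates $x$, $\kappa\tau$, $\theta$, $\phi$, the metric $g_0$ depends continuously on $r_h$ in the uniform $C^2$ norm. So the bottom of the spectrum of $P$ is continuous in $r_h$. By the two quoted results, it cannot vanish for $r_h>L/\sqrt3$. Hence $P(u)\ge c\|u\|_{H^1}^2$ for all symmetric tensors $u$, throughout this range. This inequality persists for $g$ close to $g_0$ in $C^2$, which gives (G) for small $\eta$.

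For (Y), solve $D_r\lambda=a_r$ with $\lambda=0$ for large $r$. As before, $\lambda$ is smooth on $M$. The metric function of $g_0$ satisfies $\mu\ge c(r-r_h)^2$. The classical Hardy inequality, applied to $|\tilde a|_0$, gives $\|D\tilde a\|^2\ge c\|\tilde a\|^2$ for $g_0$, and hence for $g$. The commutator term is $O(\eta)\|\tilde a\|^2$, so (Y) holds with $\vartheta=\frac12$. The remaining hypotheses of Proposition 1 hold by continuity. ∎

### 5.2 Existence

For completeness we construct the solutions of Theorem 2, by the method of [13]. Fix $\frac32<\delta<2$. Let $\chi(r)$ vanish near $\mathcal B$ and equal $1$ for large $r$. We seek $g=g_0+u$ and $A=\chi A_\infty+b$, with $u,b\in C^{2,1/2}_\delta$, solving
$$
\mathrm{Ric}-\Lambda g-2T-\tfrac12\mathcal L_Vg=0,\qquad D^*F+D(d^*b)=0. \tag{18}
$$
Here $V$ is the DeTurck vector field of $g$ relative to $g_0$. In an orthonormal frame $\chi A_\infty=O(r^{-1})$ and $F=O(r^{-\delta})$. The left-hand sides of (18) therefore define a smooth map into $C^{0,1/2}_\delta$.

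The linearization at $(u,b,A_\infty)=0$ is diagonal, with entries $\frac12(\Delta_{\rm Lich}-2\Lambda)$ and the Hodge Laplacian. The first is invertible by the quoted results.

A form in the kernel of the second is closed and co-closed. Since $M$ is simply connected, it equals $df$ for a harmonic function $f$. Since $\delta>1$, $f$ tends to a constant at infinity, so $df=0$. The second entry is thus invertible too.

The implicit function theorem gives a unique small solution for small $A_\infty$. By Schauder estimates it is smooth, with the same decay for all derivatives.

Applying $D^*$ to the second equation of (18) gives $D^*D(d^*b)=0$. The maximum principle then gives $d^*b=0$. So $A$ solves the Yang-Mills equations and $T$ is divergence-free. The Bianchi identity now gives $\Delta V+\mathrm{Ric}(V)=0$. Since $\mathrm{Ric}<0$ and $V$ decays, $V=0$.

By uniqueness, the solution is invariant under translations and reflection of $\tau$. It is therefore a static magnetic black hole. Its boundary connection is $A_\infty$, because $\delta>1$. Proposition 2 completes the proof of Theorem 2. ∎

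## 6 Non-spherical instabilities

The gauge field instability used here is the Nielsen-Olesen mechanism [22], seen on other black hole backgrounds in [23, 24]. For $N\ge3$ it acts first on modes which are not spherically symmetric.

### 6.1 Reissner-Nordström-adS

Let $C_0$ be the matrix with entries $\sqrt{i(N-i)}$ just above the diagonal. For $1\le j\le N-1$ put $E=C_0^j$, so that $[Z,E]=2jE$. Consider
$$
a=\tfrac12u(r)\big(\varpi E-\bar\varpi E^H\big),\qquad\varpi=\sin^{j-1}\theta\,(d\theta-i\sin\theta\,d\phi). \tag{19}
$$
This field is smooth at the poles in a regular gauge.

On the background $\omega_i\equiv0$, direct substitution gives $(Da)_{23}=0$ and $2\langle F_{23},[a_2,a_3]\rangle=-j|a|^2/r^2$. So $\mathcal Y(a)$ is a positive multiple of
$$
\int_{r_h}^\infty\Big(\mu u'^2-\frac j{r^2}u^2\Big)dr. \tag{20}
$$

For any spherically symmetric background, define the critical charge
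$$
j_c=\inf_u\ \int\mu Su'^2dr\Big/\int Su^2r^{-2}dr ,
$$
where $u$ vanishes for large $r$. Since $\mu$ has a simple zero at $r_h$, the infimum is unchanged if $u$ must also vanish near the horizon. Thus (20) can be made negative when $j>j_c$.

For Schwarzschild-adS, $\mu=1-1/y+X(y^2-1/y)$. So $j_c(X)$ is concave, hence continuous. It tends to infinity with $X$, by Hardy's inequality. The trial function $1/y$, cut off at large $y$, gives
$$
j_c(X)\le(1+9X)/4. \tag{21}
$$
Adding magnetic charge at fixed $r_h$ lowers $\mu$, so (21) also holds for Reissner-Nordström-adS.

### 6.2 Proof of Theorem 3

By (21) and continuity, we can fix $X>1/3$ with $j_c(X)=3/2$. Let $L\to\infty$ at this $X$. After rescaling by $L^{-2}$, the Reissner-Nordström-adS metric tends to Schwarzschild-adS in $C^2$, and $L^2|F|^2\to0$ uniformly.

Fix a large $L$, and take the embedded solution with small $w(r_h)>0$. By continuous dependence (section 2.2), it exists globally and is as close as we wish to Reissner-Nordström-adS. We may therefore assume that $|w|<1$ and $\frac54<j_c<\frac74$.

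*The solution is nodeless.* If $w(r_1)=0$, then (4) gives
$$
\int_{r_h}^{r_1}\mu Sw'^2\,dr=\int_{r_h}^{r_1}S(1-w^2)w^2r^{-2}\,dr .
$$
This contradicts $j_c>1$.

*It is stable in spherical symmetry.* In the gauge of section 4.3, a spherically symmetric $\tilde a$ is a complex variation of the entries $C_{i,i+1}$. Its commutator term is
$$
-\frac2{r^4}\sum_iW_i|\delta C_{i,i+1}|^2=-\frac{1-w^2}{r^2}|\tilde a|^2 .
$$
Hence $\mathcal Y(\tilde a)\ge\frac15\|D\tilde a\|^2$. The other inequality in (Y) follows as in Proposition 2. So does (G) with $\vartheta=\frac15$, because $X>1/3$ and $L^2|F|^2$ is small. Proposition 1 applies.

*It is unstable in general.* The background takes values in the $\mathfrak{su}(2)$ subalgebra generated by $C_0$ and $C_0^H$. Let $\mathfrak m\subset\mathfrak{su}(N)$ be the spin-two component under this subalgebra. It is non-zero for $N\ge3$, and has highest weight vector $C_0^2$.

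The space $\mathfrak m$ is invariant under $\mathfrak{su}(2)$ and orthogonal to it. Therefore $\mathfrak m$-valued perturbations decouple exactly from the metric and from the rest of the gauge field. With $\Phi=0$ they obey
$$
\ddot a+\mathcal Aa=0,
$$
where $\mathcal A$ is the Friedrichs operator of $\mathcal Y$ in $L^2(\alpha^{-1}dV)$. It is bounded below, because $\alpha^2|F|$ is bounded.

At $w=0$, the field (19) with $j=2$ has $\mathcal Y<0$ for some compactly supported $u$. This remains true for small $w(r_h)$. So $\mathcal A$ has negative spectrum.

Choose $a_0\ne0$ in the spectral subspace of $(-\infty,-\sigma^2]$, for some $\sigma>0$, and put $a=\cosh(t\sqrt{-\mathcal A})\,a_0$. This solution is orthogonal to the fields $D\lambda\in\ker\mathcal A$, so it satisfies the Gauss constraint. It has finite energy. Its gauge-invariant electric energy grows at least like $e^{2\sigma t}$. ∎

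### 6.3 Optimality in $N$

At $\Omega=0$, condition (1) reads $r_h^2\ge2NL^2$ and $r_h^2\ge7N^{3/2}L$.

The argument just given, with $j=N-1$ and (21), shows that Reissner-Nordström-adS is unstable whenever $9r_h^2<(4N-5)L^2$. Moreover, for $r_h\ge L$ its horizon is non-extremal only if $24r_h^4>N(N^2-1)L^2$. So neither power of $N$ in (1) can be lowered.

## 7 Summary and outlook

The $\mathfrak{su}(N)$ black holes of [1] keep their stability under general linear perturbations throughout the explicit range (1). In that range they need not be close to an embedded solution, nor satisfy the inequalities of [8]. Theorem 3 shows that, in general, such a result cannot be inferred from the spherically symmetric analysis.

Theorem 2 shows that a large gauge group is not needed for abundant stable hair. One fixed group gives stable black holes labelled by a free connection on the sphere. Like the values $\omega_j(\infty)$ in the spherical case, these labels are boundary data which the perturbations hold fixed.

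Our results concern linear boundedness, and we have not proved decay or non-linear stability. The numerical constants in (1) are not sharp. Black holes with $r_h\le L/\sqrt3$ and dyonic solutions are not covered.
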